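\documentclass[a4paper,UKenglish]{lipics-v2019}
\title{Going Back Instead of Guessing When Transforming Datawords}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Going Back Instead of Guessing}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs
\newcommand{\val}{\mathit{val}}
\newcommand{\nI}{\bar I}

\begin{document}
\maketitle

\begin{abstract}
Over finite alphabets, nondeterministic streaming transducers and
deterministic two way transducers compute the same functions. We prove a
theorem of this kind for data words, with no restriction on how often a stored
value is compared. A total function is implemented by a nondeterministic
streaming string register transducer, which may guess data values, iff it is
implemented by a deterministic two way machine that can write on its tape and
visits every position a bounded number of times. This holds both with and
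without origin semantics. Under origin semantics we also give a machine
independent characterization. The classical proof selects an accepting run,
which is not possible here. Our machine follows a run on a different word, and
we show that it obtains the right output. The theorem fails when data values
are linearly ordered.
\end{abstract}

\section{Introduction}

A function on words can be programmed by reading the input once and assembling
the output in variables, or by moving back and forth on the input and printing
the output in order. Over finite alphabets the two styles are equally
expressive \cite{AC10,EH01}. Nothing is gained by letting the streaming device
guess, provided it computes a function \cite{AD11}. Nothing is gained by letting
the two way device write on its tape, provided it visits each position boundedly
often \cite{EH01}.

Programs that process lists handle values from an infinite domain
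\cite{AC11}, and there such equivalences are rare. Praveen \cite{P20} gave a
machine independent characterization of deterministic Streaming String Register
Transducers (SSRTs). He had to work around the absence of a two way model, and
asked for interesting two way transducers with data. There are difficulties on
both sides. Two way register automata have undecidable emptiness \cite{NSV04}.
SSRTs are not symmetric under reversal of the input: they can test whether the
first value occurs again, but not whether the last value occurred before.
Guessing values restores the symmetry. The question is then whether any
deterministic device matches the resulting class of functions.

\paragraph*{Contributions}
We show that one does: the bounded visit machine of Hennie \cite{H65}, with
data values in its head and in its tape cells. For total functions it is
equivalent to nondeterministic SSRTs and to unambiguous SSRTs
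(Theorem~\ref{thm:main}). Different runs are allowed to produce the common
output with different origins. The class is closed under composition, and under
origin semantics it has a machine independent characterization. For linearly
ordered data, another direction proposed in \cite{P20}, determinization fails
(Proposition~\ref{prop:order}).

The usual proof, which selects the least accepting run, is not available.
Suppose $v$ contains $d_1$ but not $d_n$. On input $d_1\cdots d_n\#v$, an
automaton can always guess an $i$ such that $d_i$ occurs in $v$ and $d_{i+1}$
does not. Finding such an $i$ amounts to a binary search across $\#$. Our
machine therefore does not look for a run on its input. It learns a bounded
amount at each position, picks a run on another word consistent with what it has
learnt, and executes the updates of that run on the real data. The main
technical result (Lemma~\ref{lem:testing}) tells it what to learn.

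\paragraph*{Related Works}
Boja\'nczyk and Stefa\'nski \cite{BS20} proved that streaming and two way
transducers agree under the single use restriction, which excludes both tests
mentioned above. Klin, Lasota and Toru\'nczyk \cite{KLT21} proved that a language
is deterministic if it and its complement are recognized by register automata
\emph{without} guessing. With guessing, Colcombet \cite{C15} proposed that
unambiguous automata are closed under complement and separate disjoint
languages; see \cite{BC21,Pi26} for the conjectural status of these statements.
They are by-products of our deterministic model (Corollary~\ref{cor:lang}).
Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi \cite{BLSY26} simulate unambiguous
automata by two party protocols across one cut of the input, using sunflowers.
We have to bound the communication across all cuts at once. Their conjectured
converse is not settled here.

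Using certificates for one answer to eliminate certificates for another is the
idea of Aho, Ullman and Yannakakis \cite{AUY83}. Replacing a sunflower by its
kernel is familiar from Razborov \cite{R85}. Cutting the input wherever a rank
drops follows proofs of the Krohn--Rhodes theorem.

The proof of Lemma~\ref{lem:testing} does not involve transducers and is given
in Appendix~\ref{app}. All other proofs are in the main text.

\section{Preliminaries}

Fix an infinite set $D$ of data values and finite alphabets $\Sigma,\Gamma$.
A \emph{data word} is $w=w_1\cdots w_n$ with $n\ge1$ and
$w_i=(\sigma_i,d_i)\in\Sigma\times D$. It has \emph{boundaries} $0,\dots,n$, and
position $i$ lies between boundaries $i-1$ and $i$. As in \cite{P20}, a
\emph{transduction} maps every data word to a word of triples
$(\gamma,d,o)\in\Gamma\times D\times[1,n]$, where $o$ is the \emph{origin}.
The \emph{orbit} of a tuple is its class under permutations of $D$. It records
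the finite components of the tuple and which of its values are equal.

A \emph{register automaton} has finitely many states, each with an arity. A
\emph{configuration} $q$ is a state with a tuple of that many distinct values,
and $\val(q)$ is the set of these values. (Repeated values can be recorded in the
state.) The sets of initial configurations, final configurations and transitions
$(p,(\sigma,d),q)$ are invariant under permutations. A transition may introduce
values that have not been read. The automaton is \emph{unambiguous} if no word
has two accepting runs.

\begin{definition}
A \emph{nondeterministic SSRT} is a register automaton with a finite set $X$ of
variables, initially empty. Every transition carries an update
$X\to((\Gamma\times D)\cup X)^*$. The update uses only values of the transition,
uses each variable at most once in total, and depends on the transition in a way
that commutes with permutations. A letter created at position $i$ has origin $i$.
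The output of a run is the final content of a designated variable. The transducer
\emph{implements} $f$ if every word $w$ has an accepting run and all accepting
runs on $w$ output $f(w)$.
\end{definition}

The final output function of \cite{P20} can be merged into the last transition.

\begin{definition}
A \emph{Hennie Register Transducer} (HRT) has one tape cell per input position,
with the first and last cells marked. Each cell, and the head, holds a symbol
from a finite set and a tuple of values of bounded length. Initially the cells
hold the input, and the head is on the first cell and holds no values. A step is
determined by the orbit of the contents of the head and the current cell. It
rewrites both using their values, prints a word using these values (with the
current position as origin), and moves left or right. On every input, the head
must leave the tape on the right after visiting each cell at most a constant
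number of times.
\end{definition}

\begin{example}
Let $f$ copy its input if the last value occurs earlier, and reverse it otherwise.
A deterministic SSRT would have to store all values of a prefix. A
nondeterministic one guesses the last value at the start. A HRT fetches the last
value, compares it with the others, and then prints.
\end{example}

Suppose tuples $t_0,\dots,t_n$ of bounded length, possibly containing states, are
placed on the boundaries of $w$. A run is an example. Call $(t_{i-1},w_i,t_i)$ the
$i$\textsuperscript{th} \emph{step}. The sequence of orbits of the steps is the
\emph{type}, a word over a finite alphabet. Conversely, a sequence of orbits in
which neighbours agree on the orbit of their shared tuple can be realized from
left to right. If no step has more than $m$ values, any $m$ values suffice for
this. Two entries of a type are \emph{tied} if a chain of equalities within steps
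connects them. This relation is definable in monadic second order logic (MSO).
Taking a never used value whenever possible gives a \emph{free realization}, in
which two entries are equal iff they are tied.

We state the main result in Section~\ref{sec:memory}, construct HRTs in
Section~\ref{sec:construct}, and prove the other implications in
Section~\ref{sec:properties}.

\section{What Must Be Remembered at Every Boundary}
\label{sec:memory}

In \cite{P20}, the values to be remembered after a prefix depend only on that
prefix. In the example above this is too demanding. One value per boundary is
enough, but it is chosen by the suffix. So we let the choice depend on the whole
word.

\begin{definition}
A \emph{memory} of width $K$ for $w$ is a sequence $M=M_0,\dots,M_n$ of tuples of
at most $K$ values. The type of $(w,M)$ is \emph{sufficient} for $f$ if there is a
word of triples $(\gamma,j,o)$, called a \emph{template}, with the following
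property. For every $(w',M')$ of this type, $f(w')$ is obtained by replacing each
$j$ with the $j$\textsuperscript{th} value of step $o$ of $(w',M')$. We say that
$f$ has \emph{bounded memory} if for some $K$, every word has a memory of width
$K$ whose type is sufficient.
\end{definition}

Bounded memory implies that $f$ commutes with permutations. Hence all output
values occur in the input.

Finite control is captured by the derivatives of Boja\'nczyk \cite{B14}. Obtain
$f(\underline u\mid v)$ from $f(uv)$ by replacing every maximal infix with origins
in $u$ by a marker, and counting the other origins from the start of $v$. Obtain
$f(u\mid\underline v)$ by replacing the maximal infixes with origins in $v$. The
functions $v\mapsto f(\underline u\mid v)$ and $u\mapsto f(u\mid\underline v)$ are
the \emph{derivatives} of $f$. We use the following result of \cite{B14}: over
finite alphabets, a transduction has finitely many derivatives iff it is
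implemented, with its origins, by a streaming string transducer, or equivalently
by an MSO transduction.

\begin{theorem}\label{thm:main}
The following are equivalent for a transduction $f$.
\begin{enumerate}
\item A nondeterministic SSRT implements $f$.
\item An unambiguous SSRT implements $f$.
\item A HRT implements $f$.
\item $f$ has bounded memory, and its restriction to any finite set of data
values has finitely many derivatives.
\end{enumerate}
Conditions 1--3 are also equivalent when origins are erased from all outputs.
\end{theorem}

\section{Constructing a HRT from a Streaming Transducer}
\label{sec:construct}

A machine with bounded visits cannot list the configurations at a boundary. It
works with partial descriptions of them.

Let $Q$ be the set of configurations over finitely many states of arity at most
$k$. A \emph{pattern} $\varphi$ is a configuration with some values replaced by
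blanks. Its \emph{dimension} is the number of blanks, and $\val(\varphi)$ is the
set of remaining values. For finite $H\subseteq D$, let $[\varphi]_H$ be the set
of configurations obtained by filling the blanks with values outside $H$. Put
$[\varphi]=[\varphi]_\emptyset$.

Let $I$ be a symmetric relation on $Q$ that is invariant under permutations.
Define
\[
I(\varphi)=\{p\in Q\mid (p,q)\in I\text{ for some, equivalently all, }
q\in[\varphi]_{\val(p)}\}.
\]
We consider questions about two unknown sequences $a,b\in Q^{[0,n]}$.

\begin{definition}
A \emph{$b$-test} consists of boundaries $i\le j$ and patterns $\varphi,\psi$.
An \emph{answer} is either
\begin{itemize}
\item \emph{pass}, which asserts that $a_i\in I(\varphi)$ implies
$a_j\in I(\psi)$, or
\item a finite set $H\subseteq D$, which asserts that $b_i\in[\varphi]_H$ and
$b_j\in[\psi]_H$ do not both hold.
\end{itemize}
\end{definition}

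Thus an answer either says something about $a$, or names values of which $b$ must
use at least one to get from $\varphi$ to $\psi$. A \emph{routine} is a program in
the HRT model that may call an oracle. \emph{Bounded} means bounded independently
of the input.

\begin{lemma}\label{lem:testing}
Fix $Q$, $I$ and $s$. Suppose an oracle answers $b$-tests with $j=i+1$
arbitrarily, using sets of size at most $s$. There is a routine that answers any
$b$-test with $i=0$ and $j=n$, using sets of bounded size and boundedly many
visits and oracle calls per position. Its answer holds for every sequence $a$
(resp.~$b$) that satisfies the oracle's assertions about $a$ (resp.~$b$).
\end{lemma}

We often use the following procedure, called \emph{sifting}. A \emph{filling} of
$\varphi$ from $H$ replaces one blank by a value in $H\setminus\val(\varphi)$.
Every member of $[\varphi]\setminus[\varphi]_H$ belongs to $[\varphi']$ for such a
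filling $\varphi'$. Keep a list of patterns and try them one at a time. If a trial
fails and returns a set $H$, replace the pattern by its fillings from $H$. Stop
when a trial succeeds or the list is empty. Dimensions decrease, so the number of
trials is bounded if the initial list and the sets $H$ are. Pairs of patterns are
sifted in the same way, filling a blank in either component.

In the next lemma, $b$ is a run on the input. The sequence $a$ describes two runs
on different words, together with the ways of accompanying both by a third run.

\begin{lemma}\label{lem:link}
For every register automaton $A$ there is a routine with bounded visits that, on
input $w$, either reports correctly that $w$ has no accepting run, or writes a
memory $M$ of bounded width with the following property.

Let $(w',M')$ have the type of $(w,M)$, let $r,r'$ be accepting runs on $w,w'$, and
let $x,x'\in D$. Then there are a type $\tau$ of accepting runs and words $v,v'$
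such that
\begin{itemize}
\item $v$ has a run of type $\tau$ and a run of the type of $r$, and $x$ occurs at
the same positions in $v$ as in $w$;
\item $v'$ has a run of type $\tau$ and a run of the type of $r'$, and $x'$ occurs
at the same positions in $v'$ as in $w'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_A$ be the set of configurations of $A$, and let $Q^+=Q_A\times D$. Let $P$
consist of the triples $(c,c',T)$, where $c,c'\in Q^+$ and $T$ is a set of pairs of
orbits of $Q^+\times Q_A$. There are finitely many such $T$, so $Q=P\sqcup Q_A$ can
be viewed as a set of configurations. Let $I$ relate $(c,c',T)\in P$ and
$q\in Q_A$, in both directions, iff
\[
(\mathrm{orbit}(c,q),\mathrm{orbit}(c',q))\in T .
\]

\emph{The routine.} To answer a test $(\varphi,\psi)$ at position $i$, put
$H=\{d_i\}\cup\val(\varphi)\cup\val(\psi)$. Answer \emph{pass} if $A$ has a
transition on $w_i$ from $[\varphi]_H$ to $[\psi]_H$, and answer $H$ otherwise. Every
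run of $A$ on $w$ satisfies the assertions about $b$.

Using Lemma~\ref{lem:testing} as the trial, sift pairs of patterns, starting from
the entirely blank pairs with an initial and a final state of $A$. If the list
becomes empty, $w$ has no accepting run. Otherwise some pair $(\varphi_*,\psi_*)$
passes. Let $M_i$ list the values of all patterns used at boundary $i$ in oracle
calls. There are boundedly many.

\emph{The sequence $a$.} Let $w',M',r,r',x,x'$ be given. Put $c_i=(r_i,x)$. Obtain
$c'_i$ from $(r'_i,x')$ by a permutation that maps $M'_i$ to $M_i$.

A \emph{companion} of $r$ at position $i$ is an orbit of tuples
$(e,q,\alpha,\bar e,\bar q)$ such that $(e,\alpha,\bar e)$ is in the orbit of
$((r_{i-1},x),w_i,(r_i,x))$ and $(q,\alpha,\bar q)$ is a transition of $A$. It
\emph{starts} in the orbit of $(e,q)$ and \emph{ends} in the orbit of
$(\bar e,\bar q)$. Companions of $r'$ are defined in the same way from $r'$, $w'$
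and $x'$.

Let $T_0$ contain the pairs $(\mathrm{orbit}(c_0,q),\mathrm{orbit}(c'_0,q'))$ in
which $q,q'$ have the same initial state. Let $T_i$ contain a pair of orbits if
there are companions of $r$ and $r'$ at position $i$ that end in this pair, start
in a pair from $T_{i-1}$, and have the same orbit of $(q,\alpha,\bar q)$. Put
$a_i=(c_i,c'_i,T_i)$.

We check that $a$ satisfies the oracle's assertions. Suppose $(\varphi,\psi)$
passed at position $i$ and $a_{i-1}\in I(\varphi)$. Apply to
$((r'_{i-1},x'),(r'_i,x'))$ a permutation that maps $(M'_{i-1},w'_i,M'_i)$ to
$(M_{i-1},w_i,M_i)$, and call the result $(e,\bar e)$. Take a transition
$(q,w_i,\bar q)$ witnessing the pass. Its blanks are filled outside $H$, so we may
permute the filled values to differ from all other values in this proof. Then
\[
(c_{i-1},q,w_i,c_i,\bar q)\quad\text{and}\quad(e,q,w_i,\bar e,\bar q)
\]
give companions of $r$ and $r'$. The tuples $e$ and $c'_{i-1}$ differ by a
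permutation that fixes $M_{i-1}$, and $M_{i-1}$ contains $\val(\varphi)$. So $(e,q)$
and $(c'_{i-1},q)$ are in the same orbit. Likewise $(\bar e,\bar q)$ and
$(c'_i,\bar q)$ are in the same orbit. The two companions therefore start in a pair
from $T_{i-1}$ and show that $a_i\in I(\psi)$.

Since $a_0\in I(\varphi_*)$, Lemma~\ref{lem:testing} gives $a_n\in I(\psi_*)$.
Unfolding $T_n$ yields two sequences of companions that share a type $\tau$ of
accepting runs. Realize the two sequences separately, with the extra value equal to
$x$ and $x'$ respectively. This gives $v$ and $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $1\Rightarrow3$]
Let $S$ implement $f$, with or without origins, and let $A$ be its automaton.
The type of an accepting run determines the length, letters and origins of its
output. It also determines the entry of the run from which each output value is
taken. This entry is tied to an input position. Otherwise, in a free realization,
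we could swap its value with a fresh one and get two outputs for the same input.
Fix such an input position for each output position, and call it the \emph{source}.

On input $w$, the HRT first computes $M$ by Lemma~\ref{lem:link}. Consider types of
triples $(w',M',r')$, where $(w',M')$ has the type of $(w,M)$ and $r'$ is an
accepting run on $w'$. Call such a type \emph{faithful} if any two input positions
tied in it are already tied in the type of $(w,M)$. A faithful type exists: let
$(w',M')$ be a free realization of the type of $(w,M)$, and use that $w'$ has an
accepting run. Faithfulness is MSO definable, so it is checked by a finite
automaton. The HRT writes a faithful type on the tape, by a backward sweep that
computes co-reachable states and a forward sweep that makes the choices.

Let $(w',M',r')$ be a free realization of the chosen type. Then
\begin{equation}\label{eq:faithful}
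d'_i=d'_j\quad\text{implies}\quad d_i=d_j .
\end{equation}
To every entry of $r'$ that is tied within $r'$ to an input position $j$, the HRT
attaches the real value $d_j$. This is unambiguous by \eqref{eq:faithful}, and one
sweep in each direction suffices. It then prints the output of $r'$ with the
attached values. As in \cite{AC10}, it moves left to expand a variable and moves
right to return. The updates are copyless, so the place to return to is unique and
the number of visits is bounded.

Let $r$ be an accepting run on $w$, and apply Lemma~\ref{lem:link} with any $x,x'$.
The two runs on $v$ have equal outputs, and so do the two runs on $v'$. Hence the
outputs of $r$ and $r'$ have the same length and letters. Under origin semantics
they also have the same origins.

Now fix an output position, with source $j$ for $r$ and $j'$ for $r'$. Apply
Lemma~\ref{lem:link} with $x=d_j$ and $x'=d'_{j'}$, and let $j''$ be the source for
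$\tau$. The runs on $v$ output the same value, so position $j''$ of $v$ holds $x$.
Hence $d_{j''}=d_j$. The same argument on $v'$ gives $d'_{j''}=d'_{j'}$, and so
$d_{j''}=d_{j'}$ by \eqref{eq:faithful}. The HRT prints $d_{j'}=d_j$, as required.
\end{proof}

\section{Properties of Transductions Implemented by HRTs}
\label{sec:properties}

The implication $2\Rightarrow1$ is trivial. We prove the remaining ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $3\Rightarrow2$]
The configuration at a boundary is the \emph{crossing sequence}: the bounded list
of contents of the head at its successive crossings. A transition simulates the
cell between two such lists. It checks that the visits to the cell use up both lists
in order, and that the last visit exits to the right. At the ends of the tape the
lists have length one.

Take any accepting run of this automaton. By induction on time, the computation of
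the HRT follows the guessed crossings in order. It uses the only crossing of
boundary $n$. If it uses all crossings of boundary $i$, then it performs the last
simulated visit to cell $i$, and so it uses all crossings of boundary $i-1$. Hence
the run consists of the true crossing sequences, and is unique.

Use one variable for each stay of the head to the left of the current boundary, and
let it hold what is printed during this stay. The updates are copyless and preserve
origins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $3\Rightarrow4$]
Consider the SSRT just constructed, and take the values of its run as the memory.
Any $(w',M')$ of the same type has a run with the same states and updates, so this
type is sufficient.

Over a finite set of input values there are finitely many crossing sequences. The
derivative for a prefix $u$ is determined by the configurations reachable on $u$,
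each with its set of nonempty variables. The derivative for a suffix $v$ is
determined by the following data for each configuration from which $v$ is accepted:
the order in which the variables enter the output, and which gaps around them are
nonempty. In both cases there are finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $4\Rightarrow1$]
Let $K$ bound the memory, and fix a set $D_0$ of $4K+1$ values. By \cite{B14}, the
restriction $f_0$ of $f$ to $D_0$ is implemented with its origins by a streaming
string transducer and by an MSO transduction. Call a type of width $K$ \emph{good}
if one template $\lambda$ works for all its realizations over $D_0$. Sufficient
types are good.

Good types are sufficient. Let $(w,M)$ have a good type, and let $N$ be a memory for
$w$ whose type is sufficient, with template $\mu$. Realize the type of $(w,M,N)$
over $D_0$. On this realization $\lambda$ and $\mu$ give the same output. So they have
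the same letters and origins, and corresponding indices point to equal entries of a
step. These entries are also equal in $(w,M,N)$. Hence $\lambda$ gives $f(w)$.

Good types form a regular language. Indeed, $f_0$ has boundedly many output
positions per origin. Name an output position by its origin and its rank among the
positions with that origin. Then the existence, labels and order of output
positions are MSO definable on the input. A realization over $D_0$ is a labelling of
the type, and so is a choice of the indices $j$ in a template. Goodness says that
for some choice of indices, all realizations agree on existence, order and letters,
and output the indexed values. This is an MSO property.

The SSRT guesses a memory $M$ for its input $w$, checks that the type is good, and
guesses a realization of this type over $D_0$. It runs the streaming transducer for
$f_0$ on this realization. Whenever a created letter carries a value of the current
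step of the realization, it substitutes the corresponding value of the current step
of $(w,M)$. Other letters never reach the output and are dropped. Every word has an
accepting run, and every accepting run outputs $f(w)$.
\end{proof}

\begin{proposition}
Erase origins. If $f$ and $g$ are implemented by HRTs and $f$ has nonempty outputs,
then $g\circ f$ is implemented by a HRT.
\end{proposition}

\begin{proof}
Run the machine for $f$, and record in each cell its visits and the letters they
print. The record can be followed forwards and backwards, by numbering the
crossings of each boundary. Use the recorded letters as the tape cells of the
machine for $g$. A move of this machine follows the record to the next or previous
letter. Each stretch of the record is traversed boundedly often.
\end{proof}

A HRT \emph{decides} a language if its output tells whether the input belongs to it.

\begin{corollary}\label{cor:lang}
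A language is decided by a HRT iff it is recognized by an unambiguous register
automaton, iff it and its complement are recognized by register automata. Any two
disjoint languages of register automata are separated by a HRT.
\end{corollary}

\begin{proof}
Given $A$, apply Lemma~\ref{lem:link} and choose any type of a triple $(w',M',r')$
as above. Reject if the lemma reports that there is no run, or if there is no such
type.

Suppose $A$ is the disjoint union of automata for two disjoint languages, and $r$
is an accepting run on $w$. Then $r$, $\tau$ and $r'$ lie in the same component, so
the component of $r'$ gives a separator.

Suppose $A$ is unambiguous. Then $r$, $\tau$ and $r'$ have the same type, so it
remains to check whether $w$ has a run of the type of $r'$. Give each class of tied
entries the value at its first input position, and check the orbits of the steps.
Classes without an input position can take fresh values.

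Conversely, crossing sequences turn a HRT into unambiguous automata for its
language and for the complement.
\end{proof}

All three models make sense over $(\mathbb Q,<)$, with increasing bijections in
place of permutations.

\begin{proposition}\label{prop:order}
Over $(\mathbb Q,<)$, some function implemented by a nondeterministic SSRT is not
implemented by any HRT.
\end{proposition}

\begin{proof}
Inputs are $u\#v$, where $u$ and $v$ list points of $\mathbb Q^2$. Along $u$ both
coordinates strictly increase. Along $v$ the first strictly increases and the second
strictly decreases. (This format can be checked deterministically.) The output
letter tells whether the lists share a point, and the output value is the first
input value.

Extend the lists to strictly monotone piecewise linear curves. They cross at a
rational point $z$. Every point of $u$ other than $z$ is strictly south-west or
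north-east of $z$. Every point of $v$ other than $z$ is strictly north-west or
south-east of $z$. An SSRT guesses a point with these properties, and checks whether
it occurs in both lists.

Suppose a HRT crosses $\#$ at most $K$ times, carrying at most $K$ values each time.
Take long lists. We maintain a box $U\times V$, for disjoint open intervals $U,V$, and
a window of consecutive points in each list. The points in the windows will lie in
the box but are not yet placed, and none of their coordinates has crossed $\#$. All
other points are fixed, are distinct, and have coordinates outside $U\cup V$.

The instructions executed up to the next crossing do not depend on how the windows
are placed. Say the head leaves $u$, whose window has $m$ points. Keep at least
$(m-K)/(K+1)$ consecutive points of the window that have no coordinate in the head.
Shrink the box, and fix the discarded points inside the old box, to the south-west
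and north-east of the new one. The case of $v$ is symmetric.

When the machine halts, both windows are nonempty. They can be placed with or without
a common point, and the machine prints the same letter in both cases.
\end{proof}

\section{Future Work}

The bounds given by our induction are very large, and we have not tried to optimize
them. Boja\'nczyk et al.~\cite{BLSY26} conjecture that a bounded protocol across each
single cut already implies recognizability by an unambiguous automaton. By
Corollary~\ref{cor:lang} it would suffice to construct a nondeterministic one, which
we have not been able to do. It also remains to use Theorem~\ref{thm:main} for
learning, and to find a deterministic model for ordered data.

\appendix
\section{Proof of Lemma~\ref{lem:testing}}
\label{app}

Define \emph{$a$-tests} by exchanging $a$ and $b$ in the definition of $b$-tests. An
unqualified test is a $b$-test. Every routine below derives its assertions about $a$
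only from assertions about $a$, and similarly for $b$. So a routine may give a
subroutine an unjustified assertion about one sequence. The subroutine's conclusions
about that sequence become conditional, and its conclusions about the other sequence
are unaffected.

\subsection{Fundamental Properties of Tests}

A \emph{region} is a set $Y\subseteq Q$ given with a finite set $C$ of values, such
that permutations fixing $C$ pointwise preserve $Y$. Its size is $|C|$. For every
pattern $\varphi$, the set $[\varphi]_C$ is contained in $Y$ or disjoint from it. In
the first case we write $\varphi\in Y$. The region $Y$ is the union of the sets
$[\varphi]_C$ for $\varphi\in Y$ with $\val(\varphi)\subseteq C$. To \emph{sift $Y$},
start with these patterns and fill only with values outside $C$. All patterns tried
then belong to $Y$.

The set $I(\varphi)$ and its complement $\nI(\varphi)$ are regions with
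$C=\val(\varphi)$. A pattern \emph{extends} $\chi$ if it is obtained from $\chi$ by
filling some blanks. We use three facts.
\begin{description}
\item[(F1)] If $\rho\in I(\varphi)$ then $[\varphi]_{\val(\rho)}\subseteq I(\rho)$.
The same holds for $\nI$.
\item[(F2)] If $\chi_0,\dots,\chi_k$ extend $\chi$ and their added values are pairwise
disjoint, then $\bigcap_l I(\chi_l)\subseteq I(\chi)$.
\item[(F3)] For every $N$, any sufficiently large set of patterns contains $N$
patterns that extend a common pattern with pairwise disjoint added values.
\end{description}
In (F1), both sides say that $I$ holds when all blanks of $\rho$ and $\varphi$ receive
distinct new values. For (F2), a configuration has at most $k$ values, so it avoids the
values added in some $\chi_l$. For (F3), first pass to patterns with the same state and
blank positions. Each set of values comes from at most $k!$ of them. Apply the
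sunflower lemma \cite{ER60} to these sets, and then pass to patterns that have the
kernel values in the same positions.

A test with $i=j$ needs no oracle. It passes if $\varphi=\psi$, and otherwise
$\val(\varphi)\cup\val(\psi)$ is a correct answer.

\begin{lemma}\label{lem:basic}
Each of the following tasks needs only boundedly many tests, for regions and answers of
bounded size.
\begin{enumerate}
\item Answer a test from $i$ to $j$, using tests from $i$ to $l$ and from $l$ to $j$.
\item \emph{Probe} from $(i,\varphi)$ to $(j,Y)$: find $\psi\in Y$ such that
$(\varphi,\psi)$ passes, or find $H$ such that $b_i\in[\varphi]_H$ implies
$b_j\notin Y$.
\item Answer an $a$-test from $i$ to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, sift $Q$, trying $\chi$ by the tests $(\varphi,\chi)$ and $(\chi,\psi)$. If both
pass, then $(\varphi,\psi)$ passes. If the list becomes empty, return the union of all
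sets received. For 2, sift $Y$ with the tests $(\varphi,\psi)$ in the same way.

For 3, let $(\rho,\rho')$ be the $a$-test. Sift $I(\rho)$, trying $\varphi$ by a probe
to $\nI(\rho')$. If the list becomes empty, then $b_i\in I(\rho)$ implies
$b_j\in I(\rho')$, so the $a$-test passes. Otherwise we have a passing pair with
$\varphi\in I(\rho)$ and $\psi\in\nI(\rho')$. Return $H=\val(\varphi)\cup\val(\psi)$.
This is correct, since (F1) gives $[\rho]_H\subseteq I(\varphi)$ and
$[\rho']_H\subseteq\nI(\psi)$.
\end{proof}

\subsection{Trackers and Guards}

The induction needs a routine that answers a stream of questions while moving along the
input. We consider consecutive \emph{blocks}, which are intervals of boundaries sharing
their endpoints. We assume that an oracle answers tests between any two boundaries of
the same block. A routine is \emph{cheap} if it makes boundedly many visits per cell and
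boundedly many tests per block, and all its replies have bounded size. The bounds must
not depend on the number or the lengths of the blocks.

A \emph{$b$-cut} in a block is a list of pairs $(l,\beta)$, where $l$ is a boundary of
the block and $\beta$ is a pattern. It asserts that $b_l\in[\beta]$ for at least one pair,
and we then say that $b$ \emph{meets} it. The cut has \emph{rank} $(\delta,m)$ if all its
patterns have dimension at most $\delta$, and at most $m$ pairs have dimension exactly
$\delta$. Ranks are ordered lexicographically. We define $a$-cuts in the same way.

\begin{definition}
A \emph{$b$-tracker} with ranks $(c_a,c_b)$ and bound $s$ is started at a boundary $x$
with a pattern $\varphi$. It is presented with blocks one at a time, beginning at $x$.
For each block it first receives at most $s$ \emph{queries} $(i,Y)$, where $i$ is in the
block and $Y$ is a region. Such a query asserts that $b_i\in Y$. It then receives an
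$a$-cut of rank $c_a$ and a $b$-cut of rank $c_b$ in the block. Regions, cuts and oracle
answers have size at most $s$.

The tracker must react to each query, before receiving anything further, by either
\begin{itemize}
\item replying with $\psi\in Y$ such that $a_x\in I(\varphi)$ implies $a_i\in I(\psi)$, or
\item stopping with a set $H$ such that $b_x\notin[\varphi]_H$.
\end{itemize}
These claims must follow from the assertions received so far. An \emph{$a$-tracker} is
defined by exchanging $a$ and $b$.
\end{definition}

Between two inputs, the head of a tracker rests in the current block. Inputs are recorded
in their blocks, so that they can be replayed. It is important that a query in a block is
answered before the cuts of that block are supplied. This allows replies to be used to
build the cuts.

A cheap $a$-tracker gives a cheap \emph{guard} with the same ranks. A guard is started at
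$(x,\varphi)$, receives the same inputs as an $a$-tracker, and maintains a growing set $E$
of bounded size. On a query $(i,Y)$, which asserts $a_i\in Y$, it either
\begin{itemize}
\item replies with $\rho\in Y$ such that $b_x\in[\varphi]_E$ implies $b_i\in I(\rho)$, or
\item stops, concluding that $a_x\notin I(\varphi)$.
\end{itemize}
To build it, sift $I(\varphi)$. To try $\rho_0$, add $\val(\rho_0)$ to $E$, start an
$a$-tracker at $(x,\rho_0)$, replay the recorded inputs, and continue with the new ones.
The trial fails when this tracker stops. The replies are correct because
$[\varphi]_E\subseteq I(\rho_0)$ by (F1). The guard stops when the list is empty. There are
boundedly many replays.

\begin{lemma}\label{lem:offline}
Suppose cheap $a$-trackers with ranks $(c_a,c_b)$ exist for all bounds. Then a test between
the ends of a sequence of blocks, given with cuts of these ranks and of bounded size, can
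be answered cheaply.
\end{lemma}

\begin{proof}
For the test $(i,\varphi;j,\psi)$, start a guard at $(i,\varphi)$ and make the single query
$(j,\nI(\psi))$. If the guard stops, then $a_j\notin I(\psi)$ implies
$a_i\notin I(\varphi)$, so the test passes. If it replies $\rho$, then
$[\psi]_{\val(\rho)}$ is disjoint from $I(\rho)$ by (F1). So $E\cup\val(\rho)$ is a correct
answer.
\end{proof}

\begin{lemma}\label{lem:tracker}
Cheap $a$-trackers and $b$-trackers exist for all ranks and bounds.
\end{lemma}

Lemma~\ref{lem:testing} follows from Lemmas~\ref{lem:offline} and~\ref{lem:tracker}. Take
the single positions as blocks, and let every cut list all entirely blank patterns at one
boundary. Such cuts are met by all sequences.

\subsection{Constructing Trackers}

We prove Lemma~\ref{lem:tracker} by induction on $(c_a,c_b)$ in the product order. The claim
is proved simultaneously for all $s$, all $I$ and both directions of the tape. By symmetry
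and Lemma~\ref{lem:basic}(3), it suffices to construct a $b$-tracker.

If $c_b=(0,0)$, answer the queries in the first block by probes. The first $b$-cut is empty,
so at any later query we may stop with $H=\emptyset$. If $c_b=(\delta,0)$ with $\delta>0$, the
$b$-cuts have the smaller rank $(\delta-1,s)$. So let $c_b=(\delta,m)$ with $m\ge1$, and put
$c^-=(\delta,m-1)$. By induction we have trackers of both kinds, guards, and
Lemma~\ref{lem:offline} for the ranks $(c_a,c^-)$. We call these routines \emph{lower}.

The plan is to divide the blocks into phases. Each phase yields a cut of rank $c^-$, so that a
lower tracker can treat it as a single block. Inside a phase, one pattern of dimension $\delta$
persists, and we use it to lower the ranks of the cuts.

\paragraph*{Threads}
A \emph{thread} through consecutive blocks chooses a pair $(l_t,\beta_t)$ of dimension $\delta$
from the $b$-cut of each block $t$, such that the tests
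$(l_t,\beta_t;l_{t+1},\beta_{t+1})$ have passed. Thus $a_{l_t}\in I(\beta_t)$ implies the same
for all later $t$.

Let $x$ be the left end of these blocks and let $\chi$ be a pattern. \emph{Lowering from $\chi$}
starts a lower guard at $(x,\chi)$. In block $t$ it makes the query $(l_t,\nI(\beta_t))$. If the
guard replies $\rho$, replace $(l_t,\beta_t)$ in the $b$-cut by the fillings of $\beta_t$ from
$\val(\rho)$, at the same boundary. This \emph{lowered cut} has rank $c^-$ and size at most
$s+k^2$. Give it to the guard, together with the unchanged $a$-cut. Lowering has two properties.
\begin{description}
\item[(L1)] If $b_x\in[\chi]_E$, then $b$ meets all lowered cuts produced so far.
\item[(L2)] If the guard stops in block $u$, then $a_x\in I(\chi)$ implies
$a_{l_t}\in I(\beta_t)$ for all $t\ge u$ along the thread.
\end{description}
We prove (L1) by induction on $t$. Since $b$ meets the earlier lowered cuts, the reply $\rho$ in
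block $t$ is valid for $b$, so $b_{l_t}\in I(\rho)$. As $\rho\in\nI(\beta_t)$, (F1) gives
$b_{l_t}\notin[\beta_t]_{\val(\rho)}$. So $b$ meets the lowered cut. For (L2), if
$a_x\in I(\chi)$, then one of the queries up to block $u$ is false for $a$. That is,
$a_{l_t}\in I(\beta_t)$ for some $t\le u$, and this propagates along the thread.

\begin{claim}\label{cl:thread}
Tests between any two boundaries of a sequence of blocks with a thread can be answered cheaply.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:basic}(1), we may assume that the test $(i,\varphi;j,\psi)$ spans whole blocks.
Reversing the tape and replacing $I$ by its complement preserves the meaning of all answers to
tests, by contraposition. So we can lower from $\varphi$ going right, and independently from $\psi$
going left. If the second guard stops in block $u'$, then (L2) says that $a_j\notin I(\psi)$ implies
$a_{l_t}\notin I(\beta_t)$ for all $t\le u'$.

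If the two guards stop in blocks $u\le u'$, the test passes. Otherwise every block has received a
lowered cut from at least one side. Apply the lower version of Lemma~\ref{lem:offline} to these cuts.
If it returns a set, add the sets $E$ of both guards to it. The answer is correct by (L1).
\end{proof}

\paragraph*{Phases}
We group the arriving blocks into \emph{phases}. A phase has a thread through all its blocks except the
last, which is called \emph{closing}. A block is declared closing as soon as we derive a $b$-cut of rank
$c^-$ and of bounded size within the phase. The rules are as follows.
\begin{enumerate}
\item Suppose the $b$-cut of the first block arrives. If it has a pair of dimension $\delta$, start the
thread with this pair. Otherwise the cut has rank $c^-$, and the block is closing.
\item Suppose a query $(i,Y)$ arrives in a later block $t$ that is not yet closing. Probe from
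$(l_{t-1},\beta_{t-1})$ to $(i,Y)$. If a pattern is found, record it with the query. If a set $H$ is
returned, then $b_{l_{t-1}}\notin[\beta_{t-1}]_H$. Replacing $\beta_{t-1}$ in its cut by its fillings from
$H$ gives a cut of rank $c^-$, and block $t$ is closing.
\item Suppose the $b$-cut of a later block $t$ arrives, and the block is not yet closing. Test
$(l_{t-1},\beta_{t-1})$ against every pair of dimension $\delta$ in this cut. If a test passes, extend the
thread. Otherwise let $H$ be the union of the answers. In the cut of block $t-1$, replace
$(l_{t-1},\beta_{t-1})$ by
\begin{itemize}
\item the fillings from $H$ of $\beta_{t-1}$ and of the tested patterns, each at its own boundary, and
\item the pairs of dimension less than $\delta$ from the cut of block $t$.
\end{itemize}
The new cut has rank $c^-$. It is met by $b$, because $b$ meets both old cuts and satisfies the answers.
Block $t$ is closing.
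\end{enumerate}
The phase ends when the cuts of its closing block have arrived. By Claim~\ref{cl:thread} and
Lemma~\ref{lem:basic}(1), tests between any two boundaries of a phase can be answered cheaply. This also
holds for the part of the current phase seen so far.

\paragraph*{Tracking within a phase}
Let $x$ be the left end of a phase and $\chi$ a pattern. We describe a \emph{local tracker}, which acts as
a $b$-tracker from $(x,\chi)$ until the phase ends. It performs lowering from $\chi$ as the thread grows.
It also runs a lower $b$-tracker from $(x,\chi)$, and gives it the queries, the $a$-cuts and the lowered cuts.

While the guard has not stopped, the local tracker passes on the replies of the lower tracker. If the lower
tracker stops with $H$, the local tracker stops with $H\cup E$. This is correct by (L1).

Once the guard has stopped, a query in a later block is answered by the pattern recorded in rule~2. This is
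correct by (L2). If no pattern was recorded, then the block is closing. In that case probe from $(x,\chi)$
to $(i,Y)$, and reply or stop according to the result. This happens at most $s$ times.

So local trackers are cheap. Let $h$ bound the size of the sets with which they stop.

\paragraph*{Joining the phases}
Let $(x_0,\varphi)$ be the start of the tracker we are constructing. In the first phase, use the local tracker
from $\varphi$, and stop if it stops.

For later phases we run an \emph{outer tracker}. This is a lower $b$-tracker from $(x_0,\varphi)$ whose blocks
are the completed phases. The cuts of a phase are its $b$-cut of rank $c^-$ and the $a$-cut of any of its blocks.
While a phase with left end $x$ is in progress, the outer tracker's current block is the preceding phase, and we
query it at $x$. When the phase ends, we supply the cuts of the preceding phase and present the new one.

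During the phase we maintain a region $Z$ with $b_x\in Z$, initially $Z=Q$. Call a pattern $\chi$ \emph{ripe} if
the outer tracker has returned it during this phase, or has returned during this phase $k+1$ extensions of it
with pairwise disjoint added values. By (F2), for ripe $\chi$,
\begin{equation}\label{eq:ripe}
a_{x_0}\in I(\varphi)\quad\text{implies}\quad a_x\in I(\chi).
\end{equation}
We repeat the following until the phase ends.
\begin{itemize}
\item If some ripe $\chi$ has not been tried, start the local tracker from $\chi$, replay the phase so far, and
use it for the pending query and the later ones. Its replies are correct for us by \eqref{eq:ripe}. If it stops
with $H_\chi$, remove $[\chi]_{H_\chi}$ from $Z$.
\item If all ripe patterns have been tried, give the outer tracker the query $(x,Z)$. If it stops, stop with the
same set. Otherwise it returns a pattern in $Z$. This pattern is ripe and untried, since tried patterns do not
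belong to $Z$.
\end{itemize}

We claim that the number of patterns returned during a phase is bounded in terms of $Q$ and $h$. They are
pairwise distinct. If there were too many, (F3) would give $k+h+2$ of them that extend a pattern $\chi$ with
pairwise disjoint added values. Once the first $k+1$ have been returned, $\chi$ is ripe. So $[\chi]_{H_\chi}$ has
been removed from $Z$ before the next outer query. Each of the remaining $h+1$ patterns belongs to the current
$Z$, so one of its added values is in $H_\chi$. This contradicts $|H_\chi|\le h$.

Every ripe pattern is obtained by blanking values of a returned one. Hence the number of local trackers per phase
and the size of $Z$ are bounded too. These bounds, the sizes of the cuts of phases, and the sizes of answers to
tests on phases do not depend on the outer tracker. We can therefore fix its bound in advance.

It remains to count the cost. Each phase is processed by boundedly many local trackers. Starting them and talking
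to the outer tracker takes boundedly many sweeps over that phase and the preceding one. The outer tracker makes
boundedly many visits per cell and boundedly many tests per phase, and each such test is cheap. So the whole tracker
is cheap. It is built from finitely many lower routines with fixed parameters, each working on its own tracks of
the tape, so it is a finite program. This proves Lemma~\ref{lem:tracker}, and with it
Lemma~\ref{lem:testing}.\qed

\end{document}
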